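\documentclass[aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{FOUR EXACT COSMOLOGIES FOR AN ARBITRARY SCALAR FIELD POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spatially flat Robertson-Walker universes driven by a scalar field with an arbitrary potential. The known generating procedures turn a free function into a potential and one of its solutions. We show that one free function and two quadratures yield a potential together with four different solutions $H(\phi)$, written with theta functions of genus two. Every smooth potential, with a generic choice of four of its solutions, arises locally in this way. We also prove that $n$ solutions require at least $n-2$ integrations, so that no general procedure with two quadratures can give five. The results extend to a class of two-dimensional cosmologies.
\end{abstract}
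\maketitle

\section{Introduction}

Inflation is usually attributed to a scalar field whose potential energy dominates the early universe \cite{Kolb}. Particle physics does not single out the potential, so exact solutions in which it remains free are of interest. They are found by prescribing one function and deriving the potential from it. This function may be the Hubble rate $H(\phi)$ \cite{Mus,Sal}, the scale factor $a(t)$ \cite{Ell}, or $F(a)=a^6V$, from which Chimento, Cossarini and Jakubi \cite{CCJ} obtain $V(\phi)$ and $H(\phi)$ by two quadratures. Later variants include \cite{Cha,Dim}, and the subject is reviewed in \cite{Che}.

Each of these procedures gives one trajectory of the potential that it generates. For instance, the integration constant $C$ of \cite{CCJ} does not label the other trajectories, because changing it changes $V(\phi)$ in general. The trajectories obey an Abel equation \cite{Mus,Yur}, which, unlike a Riccati equation, is not integrated by a particular solution. All of them are known for the integrable potentials of \cite{Fre,Sok}, but those families have only finitely many parameters. To our knowledge, no published procedure gives several trajectories while keeping the potential arbitrary.

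In section 2 we obtain two solutions with no quadrature, and three or four solutions with two quadratures. The last case is our main result. It rests on the observation that the field equations for four solutions describe a null curve of period matrices, and it uses three classical tools: the Weierstrass formula for null curves, the variation of periods in the manner of Rauch \cite{Rau}, and Bolza's formula for branch points \cite{Bol}. We then prove that four solutions are the most that two quadratures can give, and that no algebraic formula can replace the theta functions. Bounds of this kind go back to Hilbert \cite{Hil} and Cartan \cite{Car}; see also \cite{Fli,Kru}. Section 3 treats the two-dimensional model of \cite{CCJ}, and section 4 contains the conclusions.

\section{The Einstein-Scalar Field Equations}

In units with $8\pi G=1$, a minimally coupled homogeneous field in a flat Robertson-Walker metric obeys
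\begin{equation}\label{fe}
\ddot\phi+3H\dot\phi+\frac{dV}{d\phi}=0,\qquad 3H^2=\tfrac12\dot\phi^2+V(\phi).
\end{equation}
We work on an interval where $\dot\phi\ne0$ and $V\ne0$. With $x=\sqrt{3/2}\,\phi$ and $W=\sqrt3H$, these equations become
\begin{equation}\label{hj}
W^2-W_x^2=V,\qquad \dot x=-\sqrt3\,W_x .
\end{equation}
Put $y=W/W_x$ and $v=\frac12\ln|V|$, so that $y^{-2}$ is the slow-roll parameter $\epsilon$ of \cite{CCJ}. Differentiating $W_x^2=V/(y^2-1)$ gives the Abel equation of Muslimov \cite{Mus},
\begin{equation}\label{abel}
dy=(y^2-1)(y\,dv-dx).
\end{equation}
Conversely, let $y$ solve Eq.~\ref{abel} with $V/(y^2-1)>0$, and put $p=\sqrt{V/(y^2-1)}$. Then $d(yp)=p\,dx$, and we recover a cosmology:
\begin{equation}\label{rec}
H=\frac{yp}{\sqrt3},\qquad \Delta t=-\frac1{\sqrt3}\int\frac{dx}{p},\qquad \Delta\ln a=-\frac13\int y\,dx .
\end{equation}
By a solution we shall mean the function $y(x)$, which is the same as $H(\phi)$ up to time reversal. We count the integrations needed to find $V(\phi)$ and $H(\phi)$. The two integrals in Eq.~\ref{rec} are not counted.

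A potential with $n$ different solutions is thus a curve satisfying
\begin{equation}\label{sys}
dy_i=(y_i^2-1)(y_i\,dv-dx),\qquad i=1,\dots,n,
\end{equation}
where the $y_i$ are distinct and different from $\pm1$. The first two equations give $v$ and $x$ by quadratures:
\begin{equation}\label{quad}
\Delta v=\int\frac1{y_1-y_2}\left(\frac{dy_1}{y_1^2-1}-\frac{dy_2}{y_2^2-1}\right),\qquad
\Delta x=\int\frac1{y_1-y_2}\left(\frac{y_2\,dy_1}{y_1^2-1}-\frac{y_1\,dy_2}{y_2^2-1}\right).
\end{equation}
We call a curve $(y_1,\dots,y_n)$ \emph{admissible} if the remaining equations then hold. Wherever $dx\neq0$ and the $y_i^2-1$ have a common sign, an admissible curve defines the potential $V=\pm e^{2v}$ of that sign and $n$ of its solutions. We write $\sigma=y_1+\dots+y_n$.

We shall use the Weierstrass formula twice. A symmetric $2\times2$ matrix $N(\tau)$ satisfies
\begin{equation}\label{null}
N_{12}'=\tau N_{11}',\qquad N_{22}'=\tau N_{12}'
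\end{equation}
if and only if there is a function $f(\tau)$ such that
\begin{equation}\label{wei}
N_{11}=f'',\qquad N_{12}=\tau f''-f',\qquad N_{22}=\tau^2f''-2\tau f'+2f .
\end{equation}
One direction follows by differentiation. For the other, take $2f=N_{22}-2\tau N_{12}+\tau^2N_{11}$.

\subsection{Two and Three Solutions}

The functions $W_{1,2}=w\pm u$ give the same potential exactly when $u_xw_x=uw$. With $\tau=w_x/w$ this condition reads $dx=\tau\,d\ln|u|$, $d\ln|w|=\tau\,dx$, which is Eq.~\ref{null}. Hence every $f$ with $\tau f'''\neq0$ gives two solutions without any quadrature:
\begin{equation}\label{two}
x=N_{12},\qquad u=e^{N_{11}},\qquad w=e^{N_{22}},\qquad
V=(1-\tau^2)\left(w^2-\frac{u^2}{\tau^2}\right),\qquad \sqrt3H_{1,2}=w\pm u .
\end{equation}
Conversely, take two solutions of any potential with $y_1^2\ne y_2^2$. Then $uw\neq0$, and by relabeling and reversing time we may assume $u,w>0$. From $V=(W_i+W_{ix})(W_i-W_{ix})$ we find
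\begin{equation}
\left(\frac{1+\tau}{1-\tau}\right)^2=\frac{(y_1+1)(y_2+1)}{(y_1-1)(y_2-1)},
\qquad\text{so that}\qquad 2\,d\tau=(1-\tau^2)(2\,dx-\sigma\,dv).
\end{equation}
Thus $\tau$ is a valid parameter, and the pair is given by Eq.~\ref{two}, wherever $\sigma v_x\ne2$.

For three solutions we define $\tau$ and $f$ by
\begin{equation}\label{threea}
y_1=\frac{1+\tau y_3}{\tau+y_3},\qquad y_2=\frac{1+fy_3}{f+y_3}.
\end{equation}
These relations imply
\begin{equation}
\frac{dy_1}{y_1^2-1}-\frac{dy_3}{y_3^2-1}=\frac{d\tau}{\tau^2-1},\qquad y_1-y_3=\frac{1-y_3^2}{\tau+y_3},
\end{equation}
and the same with $(y_2,f)$ in place of $(y_1,\tau)$. The curve is admissible when the pairs $(y_1,y_3)$ and $(y_2,y_3)$ give the same $dv$. This condition is $(\tau+y_3)/(\tau^2-1)=(f+y_3)f'/(f^2-1)$, that is,
\begin{equation}\label{threeb}
y_3=\frac{ff'(\tau^2-1)-\tau(f^2-1)}{f^2-1-f'(\tau^2-1)} .
\end{equation}
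Conversely, any three solutions satisfy $d\tau=(\tau^2-1)(y_1-y_3)\,dv$, and the denominator in Eq.~\ref{threeb} equals $(f^2-1)(y_1-y_2)/(y_1-y_3)\neq0$. So Eqs.~\ref{threea}, \ref{threeb} and \ref{quad} give every triple wherever $v_x\ne0$.

\subsection{Four Solutions}

Equation~\ref{abel} always has the constant solutions $y_5=1$ and $y_6=-1$. We use these and $y_1,\dots,y_4$ as the branch points of a Riemann surface of genus two,
\begin{equation}\label{curve}
z^2=P(y)=\prod_{j=1}^6(y-y_j).
\end{equation}
Its holomorphic differentials are spanned by $\omega=dy/z$ and $y\omega$. Fix a canonical basis of cycles, with period matrix $\Omega$. Let $A,\tilde A\in\mathbb C^2$ be the vectors of $a$-periods of $\omega$ and $y\omega$. They are linearly independent, and the $b$-periods of $\omega$ are $B=\Omega A$. We put
\begin{equation}
\tau=-A_1/A_2,\qquad E=(-\tau,1),
\end{equation}
so that $E$ is parallel to $A$. We write $[\,\cdot\,,\cdot\,]$ for the determinant of two vectors.

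We first find how the periods change when the $y_i$ move by arbitrary amounts $\delta y_i$. There is a unique polynomial $\xi(y)$ of degree at most five with $\xi(y_j)=\delta y_j$ for all six points, where $\xi(\pm1)=0$. The motion is admissible exactly when $\deg\xi\le3$, since then $\xi=(y^2-1)(y\,\delta v-\delta x)$. At fixed $y$ we have
\begin{equation}\label{R}
\delta\omega=\frac12\sum_j\frac{\xi(y_j)}{y-y_j}\,\omega,\qquad
\delta\omega+d\!\left(\frac{\xi}{z}\right)=R\,\omega,\qquad
R=\frac{d\xi}{dy}-\frac12\sum_j\frac{\xi(y)-\xi(y_j)}{y-y_j}.
\end{equation}
The differential $\delta\omega$ is odd under $z\to-z$ and has poles only at the fixed points of this involution, so it has no residues. Therefore $R\omega$ has no residues either, and its periods are $\delta A$ and $\delta B$.

Now $\delta B-\Omega\,\delta A=(\delta\Omega)A$. So $(\delta\Omega)A=0$ if and only if $R\omega$ has the same periods as a holomorphic differential $\ell(y)\omega$, with $\deg\ell\le1$. In that case $(R-\ell)\omega$ is exact and odd, with poles only over $y=\infty$. It therefore equals
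\begin{equation}
d(bz)=\left(P\,\frac{db}{dy}+\frac b2\,\frac{dP}{dy}\right)\omega
\end{equation}
for some polynomial $b(y)$. The bracket has degree at least five unless $b=0$, whereas $\deg R\le4$. Hence $(\delta\Omega)A=0$ if and only if $\deg R\le1$.

If $\xi$ has leading term $\xi_ky^k$, the coefficient of $y^{k-1}$ in $R$ is $(k-3)\xi_k$. So $\deg R\le1$ forces $\deg\xi\le3$. Conversely, for $\xi=(y^2-1)(y\,\delta v-\delta x)$, Eq.~\ref{R} gives
\begin{equation}\label{Rlin}
R=\left(\delta x-\tfrac12\sigma\,\delta v\right)y+\text{const}.
\end{equation}
We conclude that
\begin{equation}\label{key}
\text{a curve $(y_1,\dots,y_4)$ is admissible}\quad\Longleftrightarrow\quad (\delta\Omega)E=0\ \text{ along it}.
\end{equation}
When $\tau$ is the parameter, the right side is Eq.~\ref{null} for the matrix $\Omega$. Moreover, Eq.~\ref{Rlin} shows that on an admissible curve
\begin{equation}\label{dtau}
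\delta\tau=-\frac{[\delta A,A]}{A_2^2}=-\frac{[\tilde A,A]}{A_2^2}\left(\delta x-\tfrac12\sigma\,\delta v\right).
\end{equation}

It remains to recover the $y_i$ from $\Omega$ and $\tau$. There are six pairs $\alpha,\beta\in\{0,1\}^2$ with $\alpha\cdot\beta$ odd. They define six vectors
\begin{equation}\label{G}
G_j=\sum_{m\in\mathbb Z^2}(-1)^{\beta\cdot m}\left(m+\tfrac\alpha2\right)
\exp\left[i\pi\left(m+\tfrac\alpha2\right)^T\Omega\left(m+\tfrac\alpha2\right)\right],
\end{equation}
which are, up to constant factors, the gradients at the origin of the odd theta functions. We need two classical facts.

(i) For a surface of genus two, the $G_j$ can be numbered so that the holomorphic differential with $a$-periods $G_j$ is nonzero and vanishes at the $j$th branch point \cite{Bol,Mum}.

(ii) A symmetric $2\times2$ matrix with positive definite imaginary part is the period matrix of such a surface, unless it is equivalent under $Sp(4,\mathbb Z)$ to a diagonal matrix \cite{Bir}. In the latter case the theta functions factorize and three of the $G_j$ are parallel.

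By (i), $G_j=\kappa_j(\tilde A-y_jA)$ with $\kappa_j\ne0$. Hence $[G_i,G_j]=\kappa_i\kappa_j(y_i-y_j)[\tilde A,A]$ and $[G_j,A]=\kappa_j[\tilde A,A]$. Eliminating the $\kappa_j$, we obtain
\begin{equation}\label{four}
\frac{y_i+1}{y_i-1}=\frac{[G_i,G_6]\,[G_5,E]}{[G_i,G_5]\,[G_6,E]},\qquad i=1,\dots,4 .
\end{equation}

Now choose a real function $f$ and put $\Omega=iN(\tau)$, with $N$ as in Eq.~\ref{wei}. Suppose that $N$ is positive definite and that no two of the vectors $G_1,\dots,G_6,E$ are parallel. These vectors are real, so Eq.~\ref{four} defines four distinct real functions $y_i(\tau)$, finite and different from $\pm1$.

Fix $\tau_0$. By (ii), $iN(\tau_0)$ is the period matrix of a surface. By (i), the differential with $a$-periods $E$ does not vanish at a branch point. Choose the coordinate $y$ so that its zeros lie over $y=\infty$ and the branch points numbered 5 and 6 are $1$ and $-1$. The surface then takes the form of Eq.~\ref{curve}, and this differential is a multiple of $\omega$. So $(iN(\tau_0),\tau_0)$ is a value of the locally defined holomorphic map $(y_1,\dots,y_4)\mapsto(\Omega,\tau)$.

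This map has the holomorphic left inverse given by Eq.~\ref{four}, and both spaces have dimension four. It is therefore locally invertible, with that inverse. Near $\tau_0$, then, the surface with branch points $y_i(\tau)$ has period matrix $iN(\tau)$ and $A$ parallel to $E$. Since $N'E=0$, Eq.~\ref{key} shows that the curve is admissible.

Conversely, take four solutions of any smooth potential, and order the six real branch points as $e_1<\dots<e_6$. Let the $a$-cycles surround $[e_1,e_2]$ and $[e_3,e_4]$, where $P\le0$. The $b$-cycles may be taken as sums of cycles around $[e_2,e_3]$ and $[e_4,e_5]$, where $P\geq0$. Then $A$ and $\tilde A$ are imaginary and the $b$-periods are real. Also $A_2\ne0$, because its integrand does not change sign. So $\tau$ is real and finite, and $\Omega=iN$ with $N$ real. By Eq.~\ref{dtau}, $\tau$ is a valid parameter wherever $\sigma v_x\ne2$. By Eq.~\ref{key}, $N$ has the form of Eq.~\ref{wei}. We have proved the following.

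\medskip
\noindent{\bf Result 1.} \emph{Let $f$ be a smooth real function such that $N$ is positive definite and no two of $G_1,\dots,G_6,E$ are parallel, where $\Omega=iN$. Define $y_1,\dots,y_4$ by Eq.~\ref{four}, and $x,v$ by the two quadratures of Eq.~\ref{quad}. Wherever $dx\neq0$ and the $y_i^2-1$ have a common sign, the potential $V=\pm e^{2v}$ of that sign has the four different solutions}
\begin{equation}
\phi=\sqrt{\tfrac23}\,x,\qquad H_i=y_i\sqrt{\frac{V}{3(y_i^2-1)}},\qquad i=1,\dots,4.
\end{equation}
\emph{Conversely, take any smooth potential and any four different solutions, on an interval where $V\ne0$, $\dot\phi\neq0$ and $\sigma v_x\ne2$. Then some $f$, with a suitable numbering of the $G_j$, produces them on the whole interval.}
\medskip

At a given value of $\phi$, the condition $\sigma v_x\neq2$ excludes at most a hyperplane of initial values $y_i$.

\subsection{Example}

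Already two solutions allow an exact comparison of different regimes in one potential. Inserting $f=\frac12\tau^2[\ln(c\tau^2)-3]$ in Eq.~\ref{two} gives $x=2\tau$ and
\begin{equation}\label{ex}
V=\left(1-\tfrac38\phi^2\right)\left(e^{3\phi^2/4}-\tfrac38c^2\phi^2\right),\qquad
\sqrt3\,H_\pm=e^{3\phi^2/8}\pm\tfrac38c\,\phi^2 .
\end{equation}
For $0<c<1$ the potential is positive when $\phi^2<8/3$ and has a local minimum at $\phi=0$. Both solutions tend to de Sitter space at this minimum, with
\begin{equation}
\eta=\frac{\ddot\phi}{H\dot\phi}\ \longrightarrow\ -\frac32(1\pm c).
\end{equation}
For $c$ close to 1, the solution $H_-$ ends in slow roll, $|\eta|\ll1$, while $H_+$ ends in ultra-slow roll, $\eta\simeq-3$.

Solutions of Eq.~\ref{abel} cannot cross. Hence any solution with $\dot\phi<0$ and $H_-<H<H_+$ at some $\phi_0\in(0,\sqrt{8/3})$ keeps these bounds for $0<\phi\le\phi_0$, and approaches the same de Sitter state.

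\subsection{Minimal Number of Integrations}

We now show that Result 1 is optimal. By a \emph{procedure with $m$ integrations} we mean smooth formulas
\begin{equation}\label{proc}
\frac{dI}{d\tau}=K(\tau,f,f',\dots,f^{(k-1)},I),\qquad
(x,v,y_1,\dots,y_n)=\Phi(\tau,f,f',\dots,f^{(k-1)},I),\qquad I\in\mathbb R^m,
\end{equation}
whose output satisfies Eq.~\ref{sys} for every $f$ and every solution $I$. The order $k$ is arbitrary, and the equations for $I$ need not be quadratures. We regard the formulas as defined on an open set of the variables $(\tau,f_0,\dots,f_k,I)$ on which $dx/d\tau\neq0$, where $f_j$ stands for $f^{(j)}$.

The procedure is \emph{general} if the values of $\Phi$ contain an open set, so that the initial data obey no relation. All the procedures above are general. By Sard's theorem, a general $\Phi$ has rank $n+2$ on some open set, to which we restrict. Let $n\ge3$.

On the space of outputs, with $\partial_i=\partial/\partial y_i$, consider the vector fields
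\begin{equation}
L_1=\partial_x-\sum_i(y_i^2-1)\partial_i,\qquad
L_2=\partial_v+\sum_iy_i(y_i^2-1)\partial_i,\qquad
L_r=\sum_iy_i^{r-3}(y_i^2-1)^2\partial_i\quad(r\ge3).
\end{equation}
By the Vandermonde determinant, $L_1,\dots,L_{n+2}$ form a frame. Equation~\ref{sys} says that the output is tangent to the span of $L_1$ and $L_2$. The Lie brackets that we need are
\begin{equation}\label{br}
[L_1,L_2]=-L_3,\qquad [L_2,L_3]=L_5+L_3,\qquad
[L_1,L_r]=-(r-1)L_{r+1}+(r-3)L_{r-1}\quad(r\ge3).
\end{equation}
On the space of inputs, put
\begin{equation}
D=\partial_\tau+\sum_{j<k}f_{j+1}\partial_{f_j}+K\cdot\partial_I,\qquad
U_0=\partial_{f_k},\qquad U_{j+1}=[U_j,D].
\end{equation}
Call a vector field \emph{vertical} if it has only $\partial_I$ components. For $j\le k$, $U_j$ equals $\partial_{f_{k-j}}$ plus a vertical field, and $U_{k+1}$ is vertical. It follows that every $[U_i,U_j]$ is vertical, and so is the bracket of a vertical field with $D$ or with any $U_j$.

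For a vector field $Z$ on the inputs, write $\Phi_*Z=\sum_rZ^rL_r$. The largest $r$ with $Z^r\not\equiv0$ will be called the \emph{level} of $Z$. The chain rule gives
\begin{equation}\label{rule}
\Phi_*[Z,\hat Z]=\sum_r\left(Z(\hat Z^r)-\hat Z(Z^r)\right)L_r+\sum_{r,s}Z^r\hat Z^s[L_r,L_s].
\end{equation}
We know that $\Phi_*U_0=0$, that $D$ has level at most 2, and that $\Phi_*D\ne0$.

Suppose first that $\Phi_*U_j$ is everywhere a multiple of $\Phi_*D$ for each $j\le k$. The fields $D,U_0,\dots,U_k$ and the vertical fields span all directions, so $\partial\Phi/\partial I$ has rank at least $n+1$.

Otherwise, let $Y=U_j$ be the first of these fields for which this fails. Equation~\ref{rule}, applied to $[U_{j-1},D]$, shows that $Y$ has level at most 2. Shrinking the open set, we may assume $\Lambda=Y^1D^2-Y^2D^1\neq0$. Then $\Phi_*U_{j+1}=-\Lambda L_3$ plus lower terms. The field $Z=[Y,U_{j+1}]$ is vertical, and Eqs.~\ref{br} and \ref{rule} give
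\begin{equation}\label{Z}
\Phi_*Z=\Lambda\,(2Y^1L_4-Y^2L_5)+\text{a combination of }L_1,L_2,L_3 .
\end{equation}
Since $Y^1$ and $Y^2$ do not both vanish, $Z$ has level 4 or 5. After shrinking again, its top coefficient vanishes nowhere.

Choose functions $\mu,\nu$ with $\mu\,\Phi_*D+\nu\,\Phi_*Y=L_1$. Let $Z$ be any vertical field of level $r$, with $4\le r\le n+1$. Then $\mu[D,Z]+\nu[Y,Z]$ is vertical, and by Eqs.~\ref{br} and \ref{rule} its image is $-(r-1)Z^rL_{r+1}$ plus lower terms. Repeating this step, we obtain vertical fields of levels $5,6,\dots,n+2$, whose images are linearly independent.

In both cases $\partial\Phi/\partial I$ has rank at least $n-2$ on an open set. Deleting the rows of $x$ and $v$ lowers the rank by at most two.

These bounds are attained. One may start from Eq.~\ref{two} and integrate Eq.~\ref{abel} for $y_3,\dots,y_n$. For $n\geq4$ one may instead start from Result 1 and integrate it for $y_5,\dots,y_n$, where these symbols now denote the additional solutions. Thus we have:

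\medskip
\noindent{\bf Result 2.} \emph{For $n\ge2$, the least number of integrations in a general procedure for $n$ solutions is $n-2$. For $n\geq4$, the least number of integration constants that enter the $y_i$ is $n-4$. In particular, two quadratures cannot give five solutions, and the $y_i$ can be written without integration exactly when $n\le4$.}

\subsection{Absence of Algebraic Formulas}

Equations~\ref{threea} and \ref{threeb} are rational, whereas Eq.~\ref{four} is transcendental. To see that this cannot be avoided, suppose that in a general procedure with $n=4$ the $y_i$ are algebraic functions of $\tau,f,f',\dots$ alone. Then $\partial\Phi/\partial I$ has rank at most two, so the fields $Y=U_j$ and $Z$ of Eq.~\ref{Z} exist.

Since $Z$ is vertical, $Z(y_i)=0$. By Eq.~\ref{Z}, $Z(y_i)=(y_i^2-1)q(y_i)$, where $q=\Lambda(2Y^1y^3-Y^2y^4)$ plus terms of degree at most two. The polynomial $q$ has the four roots $y_i$, so $2Y^1=\sigma Y^2$. Hence $Y(y_i)=\partial y_i/\partial f_{k-j}$ is a nonzero multiple of the vector field
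\begin{equation}
X=\sum_{i=1}^4(y_i^2-1)\left(y_i-\tfrac12\sigma\right)\partial_i .
\end{equation}
The orbits of $X$ through an open set are therefore images of straight lines under one algebraic map. Their projections to the $(y_1,y_2)$ plane lie on algebraic curves whose degree is at most some fixed $d$.

Consequently the Wronskian, with respect to $X$, of the monomials in $y_1,y_2$ of degree at most $d$ vanishes on an open set. It is a polynomial, so it vanishes identically, and in particular on the invariant plane $y_3=y_4=1$. All orbits in that plane are then algebraic. A planar polynomial field with infinitely many invariant algebraic curves has a nonconstant rational first integral \cite{Jou}. On this plane
\begin{equation}
2X=(y_1^2-1)(y_1-y_2-2)\,\partial_1+(y_2^2-1)(y_2-y_1-2)\,\partial_2 .
\end{equation}
Expand the first integral at the invariant line $y_2=-1$ as $h(y_1)(y_2+1)^s+\cdots$, with $h$ rational and nonzero. If $s=0$, then $h$ is constant and may be subtracted, so we can assume $s\ne0$. The leading order requires
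\begin{equation}
\frac{1}{h}\frac{dh}{dy_1}=-\frac{2s\,(y_1+3)}{(y_1-1)^2(y_1+1)} .
\end{equation}
This is impossible, because the logarithmic derivative of a rational function has only simple poles.

\medskip
\noindent{\bf Result 3.} \emph{A general procedure in which the $y_i$ are algebraic functions of $\tau$, $f$ and finitely many derivatives of $f$ exists exactly when $n\le3$.}

\section{Two-Dimensional Spacetime}

In the ``$R=T$'' theory considered in \cite{CCJ}, the field equations are
\begin{equation}
\ddot\phi+H\dot\phi+\frac{dV}{d\phi}=0,\qquad \ddot a=-aV .
\end{equation}
They conserve $a^2(H^2+\frac12\dot\phi^2+V)$, which equals $C_1+2C_2$ in the notation of that paper. We restrict ourselves to the solutions on which this quantity vanishes, which include the example given there. Then $\dot H=\frac12\dot\phi^2$, and with $x=\phi/\sqrt2$ and $y=H/H_x$ we find
\begin{equation}\label{2d}
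H^2+H_x^2=-V,\qquad dy=(1+y^2)(dx-y\,dv).
\end{equation}
The second equation is Eq.~\ref{abel} with $(x,y)$ replaced by $(ix,iy)$.

The functions $H_{1,2}=w\pm u$ now give the same potential when $u_xw_x=-uw$. Two solutions again need no quadrature:
\begin{equation}\label{two2d}
x=N_{12},\qquad u=e^{N_{11}},\qquad w=e^{-N_{22}},\qquad V=-(1+\tau^2)\left(w^2+\frac{u^2}{\tau^2}\right).
\end{equation}
For instance, the function $f$ that led to Eq.~\ref{ex} gives $H_\pm=e^{-x^2/4}\pm cx^2/4$, with $V=-(1+x^2/4)(e^{-x^2/2}+c^2x^2/4)$.

Equations~\ref{key}, \ref{dtau} and \ref{four} were derived for complex branch points. Hence four solutions of any analytic potential are given, near a point where $\sigma v_x\neq2$, by Eqs.~\ref{four} and \ref{quad} with $(ix,iy_i)$ in place of $(x,y_i)$. Here $\tau$ is complex and $f$ is holomorphic.

The lower bounds of Result 2 also hold. We take $L_1=\partial_x+\sum(y_i^2+1)\partial_i$, $L_2=\partial_v-\sum y_i(y_i^2+1)\partial_i$ and $L_r=\sum y_i^{r-3}(y_i^2+1)^2\partial_i$. Only some signs in Eq.~\ref{br} change, and the proof is the same.

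\section{Conclusions}

We have given a procedure that leaves the scalar field potential arbitrary and yields four of its trajectories $H(\phi)$ with two quadratures, the number used in \cite{CCJ} for one trajectory. It reaches every smooth potential and every generic choice of four solutions. Two solutions need no quadrature, and three follow from rational formulas and two quadratures. The count is sharp: each solution beyond the second costs one integration, and from the fifth on an integration is needed even to obtain the slow-roll parameters.

As in every generating procedure, the potential is an output. Finding $f$ for a prescribed $V(\phi)$ amounts to solving the field equations. We have not decided whether five solutions can be obtained with three or more integrations that are all quadratures. Models with spatial curvature or a perfect fluid, and the two-dimensional solutions with $C_1+2C_2\neq0$, also remain to be treated.

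\end{document}
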